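\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\ATT}{\mathrm{ATT}}

\begin{document}

\title{Identifying Treatment Effects from Dynamic Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When agents learn from their own outcomes and choose when to adopt a treatment, selection depends on fixed effects and on every past shock. Parallel trends then fails, and with time effects and heterogeneous treatment effects, unrestricted feedback of this kind leaves average effects unidentified. We show that the structure of optimal stopping can restore point identification. Later decisions reveal a subpopulation for which an earlier decision imposed no additional selection, and within it the common trend satisfies exact, distribution-free moment equalities. Under a nondegeneracy condition, which we verify in leading models, these identify cohort-by-date treatment effects in a short panel and yield $\sqrt N$-consistent estimators. Priors, costs, discount factors and shock distributions may all be private and heterogeneous. The main restriction on behavior is that the range of outcomes that are neither good nor bad news for an agent has bounded length.
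\end{abstract}

\newpage
\section{Introduction}

A difference-in-differences (DiD) design measures the untreated trend among units that remain untreated. This works if remaining untreated is unrelated to transitory shocks. That condition is hard to maintain when treatment is chosen by someone who watches the outcome: a firm keeps its old technology because sales have been good, or a worker postpones retraining because earnings have held up. \citet{mtt} make the point precise. They show that parallel trends typically fails when rational agents learn about their untreated outcomes, including when adoption solves an optimal stopping problem. For this case they obtain point identification by assuming that the trend is zero, and otherwise give bounds.

The difficulty is not peculiar to DiD. \citet{chamberlain22} shows that average effects need not be identified in a short panel with time effects, heterogeneous treatment effects and unrestricted feedback from outcomes to treatment. But feedback generated by an optimizing agent is not unrestricted. This raises the question of whether the choice model that invalidates parallel trends supplies something to replace it.

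We show that it does. In a staggered design with Bayesian learning, our main result point identifies the common trend and, with it, the average effect and the counterfactual outcome distribution of each adoption cohort. These effects can be estimated at the parametric rate. The argument uses no instrument, no long pre-treatment history, no parametric distribution and no model of treated outcomes. Four dates are enough for the effect on the first cohort.

The idea is the following. Consider a unit that waits twice and then adopts, immediately after the \emph{best} of its three outcomes. That last outcome triggered adoption, so it was bad news. The two earlier outcomes were lower, so they were bad news too. The unit's beliefs therefore fell throughout. Since it was willing to wait at the second date, it would have waited at the first date whichever of the two early outcomes had come first. For such units the first decision adds no selection, and the two early outcomes are exchangeable once the trend is removed. The trend is the shift that makes them so.

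We make this argument under a simple condition on behavior. Choices do not depend on the order of past outcomes, sufficiently high outcomes favor waiting, and sufficiently low outcomes favor adoption. What counts as high or low may differ arbitrarily across units, provided the gap between the two is bounded. The bound need not be known. We derive the condition from dynamic utility maximization in two classes of models. The first allows priors of any shape and any discount factor, with stationary payoffs. The second is the normal learning model with bounded variation in costs over time. We also show that the condition cannot simply be dropped: with unrestricted time-varying costs, rational learners can exactly mimic a randomized experiment with a different treatment effect.

The paper belongs to the literature on selection in DiD designs, which goes back to \citet{ac85} and includes \citet{gsw} as well as \citet{mtt}. It also belongs to the literature on panel data with feedback, surveyed by \citet{bonhomme}. Leaving feedback unrestricted, \citet{lee} bounds average random coefficients and \citet{bdg} characterize the available moment conditions. We instead restrict feedback by economic theory, and obtain equalities that are unavailable otherwise.

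Two recent papers are nearest to ours in aim. \citet{bdm} identify learning models from short panels. When agents have private information, they assume that shocks and the unknown component are normal and that the privately known component is a scalar with compact support. Their distribution-free result applies when there is no private information. We allow private information of any dimension together with unknown shock distributions. They allow arbitrary choice probabilities and time-varying factor loadings, which we do not. \citet{mtt2} identify effects on the first-time treated by an instrumental variable regression. They allow autoregressive outcomes, but require treatment effects to be conditionally mean independent of the latent components of untreated outcomes. We need no such condition.

Other approaches use a growing number of pre-treatment periods \citep{ah,zhang}, impose Markov restrictions on feedback \citep{hushum,sasaki}, or keep treatment timing from responding to transitory shocks \citep{tang}. One can also look for histories along which the probability of treatment tends to zero, an approach that is generally irregular \citep{chamberlain86,heckman90}. Our equalities hold exactly on events of positive probability, even if every observed history is followed by adoption with positive probability.

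On the technical side, trimming a sample to restore symmetry is due to \citet{powell} and, for panels, to \citet{honore}. \citet{kyriazidou} uses conditional exchangeability in a panel selection model. Those papers construct the symmetric subsample from a known truncation point or from covariates. Here the thresholds are latent and unit-specific, and the subsample is revealed by later choices. To our knowledge this use of later choices is new. The notion of good and bad news is that of \citet{milgrom}.

Section~\ref{sec:model} states the outcome model, and Section~\ref{sec:example} explains the problem and its solution in an example. Section~\ref{sec:choice} derives the behavioral condition. Section~\ref{sec:id} contains the identification and estimation results, and Section~\ref{sec:conclusion} offers closing remarks. Proofs are in Appendix~\ref{apx:proofs}.

\section{Model}
\label{sec:model}

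We observe outcomes $Y_t$ and treatment status for a random sample of $N$ units at dates $t=0,\dots,T$. Treatment is irreversible and becomes available at date $t_0\in\{0,1\}$. If $t_0=1$, date $0$ is a pre-treatment period. If $t_0=0$, being untreated at date $0$ is already a choice. Let $G$ be the adoption date, with $G>T$ for units that are not treated in the sample. Let $Y_t(0)$ be the outcome of a unit that remains untreated through date $t$.

\setcounter{assumption}{-1}
\begin{assumption}[Untreated Outcomes]
\label{a:outcomes}
For $t<G$, $Y_t=Y_t(0)$. There are constants $\delta_t$ and latent variables $(\theta,U)$ such that
\[
Y_t(0)=\delta_t+X_t,
\]
where $X_0,X_1,\dots$ are independent and identically distributed given $(\theta,U)$. All outcomes are integrable.
\end{assumption}

We think of $\theta$ as a permanent type that the unit does not fully know. The vector $U$ collects its other information and its preferences. The joint distribution of $(\theta,U)$ and the conditional distribution of $X_t$ are unrestricted. The leading case is the two-way fixed effects model $Y_t(0)=\delta_t+\theta+\varepsilon_t$, with a shock distribution that may differ across units. Outcomes after adoption are not modeled.

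Write $\tau_t=\delta_t-\delta_{t-1}$ for the common trend. Following \citet{cs}, the targets are
\[
\ATT(g,t)=E[Y_t-Y_t(0)\mid G=g],\qquad 1\le g\le t,
\]
for cohorts with $P(G=g)>0$. The parameter $\ATT(1,1)$ is the effect on switchers into treatment studied by \citet{mtt}. The usual identifying condition, which we do \emph{not} impose, is the following.

\medskip
\noindent\textbf{Parallel Trends (PT).} \textit{$E[Y_t(0)-Y_{t-1}(0)\mid G]=\tau_t$ for $t=1,\dots,T$.}

\section{Setup and a Simple Example}
\label{sec:example}

At date $t$, before its current outcome is realized, a unit decides whether to wait or adopt. It has seen the history $h=(X_0,\dots,X_{t-1})$. We describe its behavior by a rule $C_t(h)\in\{0,1\}$, equal to one if it would wait. The rule also depends on $U$, which we suppress. It is defined at every history, including those that the unit would not reach. Thus
\begin{equation}
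\label{eq:G}
G=\min\{t\ge t_0: C_t(X_0,\dots,X_{t-1})=0\}.
\end{equation}
We maintain Assumption~\ref{a:outcomes} and \eqref{eq:G} throughout. The first observation restates the negative finding of \citet{mtt} in this setting.

\begin{observation}
\label{o:fail}
Suppose $C_1$ is nondecreasing in $X_0$. Suppose also that, with positive probability, $G>0$ and $C_1(X_0)$ is nondegenerate given $(\theta,U)$. Then $E[Y_1-Y_0\mid G>1]<\tau_1$, so (PT) fails.
\end{observation}

The second shows that the trend is the only missing ingredient.

\begin{observation}
\label{o:account}
For $1\le g\le t\le T$,
\begin{align}
P(Y_t(0)\le y,\,G=g)={}&P(Y_{g-1}+\delta_t-\delta_{g-1}\le y,\,G\ge g)\notag\\
&-P(Y_g+\delta_t-\delta_g\le y,\,G>g),\label{eq:dist}\\[4pt]
\ATT(g,t)={}&E[Y_t-Y_{g-1}\mid G=g]-\sum_{s=g}^t\tau_s\notag\\
&+\frac{E[(Y_g-Y_{g-1}-\tau_g)\one\{G>g\}]}{P(G=g)}.\label{eq:att}
\end{align}
\end{observation}

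Under (PT) the last term in \eqref{eq:att} vanishes and the formula is a DiD estimand. With $g=t=1$ and $\tau_1=0$, it is the mean stationarity formula in Section~5.2 of \citet{mtt}. Our task is to recover $\tau_t$ when neither restriction holds.

\begin{example}[Two Types]
\label{ex:two}
Let $t_0=1$. A unit's untreated technology is either good or bad, with outcome density $f_H$ or $f_L$. The ratio $f_H/f_L$ is increasing and crosses one at a point $\ell$. Adoption is profitable only if the technology is bad. The densities, the prior, the payoffs and the discount factor are all specific to the unit. With stationary payoffs, it waits as long as its posterior probability of the good state exceeds a constant cutoff. An outcome below $\ell$ lowers that probability, and an outcome above $\ell$ raises it.

Consider the event that $G=3$ and $X_2>\max(X_0,X_1)$. Adoption at date $3$ implies $X_2\le\ell$, and hence $X_1<\ell$. So the belief at date $2$ is no higher than the belief at date $1$, and waiting at date $2$ implies waiting at date $1$. The event can therefore be written without reference to the first decision:
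\[
C_2(X_0,X_1)=1,\qquad C_3(X_0,X_1,X_2)=0,\qquad X_2>\max(X_0,X_1).
\]
Each of these conditions is symmetric in $(X_0,X_1)$. On this event, $Y_0$ and $Y_1-\tau_1$ are exchangeable.
\end{example}

Nothing in this conclusion requires the econometrician to know $\ell$, the cutoff or the densities. The next section extracts the properties of behavior that were used.

\section{Good and Bad News under Dynamic Treatment Choices}
\label{sec:choice}

\begin{assumption}[Response to News]
\label{a:news}
There are a constant $w<\infty$ and a real-valued function $\ell=\ell(U)$ such that the rules $C_{t_0},\dots,C_T$ satisfy, at every history $h$:
\begin{enumerate}
\item[a.] Order: $C_t(h)$ is unchanged when the entries of $h$ are permuted.
\item[b.] Good news: if $x>\ell+w$, then $C_{t+1}(h,x)\ge C_t(h)$.
\item[c.] Bad news: if $x<\ell$, then $C_{t+1}(h,x)\le C_t(h)$.
\end{enumerate}
\end{assumption}

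We call $[\ell,\ell+w]$ the unit's \emph{neutral band}. Its location is unrestricted and may be arbitrarily related to the fixed effect. Its length $w$ is unknown. Part~b is a form of the stay-with-a-winner property of bandit problems \citep{bjk}. We say that a unit follows a \emph{sum rule} if each $C_t$ is a nondecreasing function of $X_0+\dots+X_{t-1}$. The main theorem does not require a sum rule, but some refinements do.

We derive Assumption~\ref{a:news} from a multi-period version of the stopping model of \citet{mtt}.

\medskip
\noindent\textbf{Dynamic Utility Maximization (DUM).} \textit{The unit knows the time effects, updates its beliefs about $\theta\in\mathbb R$ by Bayes' rule, and chooses a stopping time $G\ge t_0$ to maximize the expectation of}
\[
\sum_{t=t_0}^{G-1}\beta^t u_t(\theta).
\]
\textit{It adopts when indifferent. The prior, the discount factor $\beta\in(0,1)$, the payoffs $u_t$ and the outcome density $f(x\mid\theta)$ may all depend on $U$.}
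\medskip

Here $u_t(\theta)$ is the advantage of waiting at date $t$. If adoption ends the payoff stream, it is the mean untreated outcome less a continuation cost. More generally, if adopting at date $g$ has expected net present value $\Pi_g(\theta)$, then $u_t=\beta\Pi_{t+1}-\Pi_t$. Payoffs are \emph{stationary} if $u_t$ does not depend on $t$. This holds when the net value of adoption does not depend on the calendar date. The value may still depend on $\theta$ and $U$, and treatment effects may vary with the length of exposure.

\subsection{Arbitrary Priors}

\begin{proposition}
\label{p:general}
Suppose a unit satisfies (DUM) with an infinite horizon and a stationary payoff $u$ that is bounded and nondecreasing on the support of its prior. Suppose that, for types in this support:
\begin{enumerate}
\item[(i)] $f(x\mid\theta)>0$, and $f(x\mid\theta')/f(x\mid\theta)$ is nondecreasing in $x$ whenever $\theta'>\theta$;
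\item[(ii)] $f(x\mid\theta)$ is nonincreasing in $\theta$ for $x<\ell$ and nondecreasing in $\theta$ for $x>\ell+w$.
\end{enumerate}
Then its optimal rule satisfies Assumption~\ref{a:news} with neutral band $[\ell,\ell+w]$.
\end{proposition}

The band does not depend on costs, patience or the shape of the prior. Example~\ref{ex:two} has $w=0$, however far apart the two types are. Two further cases follow.

\begin{example}[Additive Fixed Effects]
\label{ex:additive}
Let $X_t=\theta+\varepsilon_t$, where the shock is independent of $\theta$ given $U$ and has a positive log-concave density. Suppose the unit's initial information locates $\theta$ in some interval of length $w$. Log-concavity gives (i). Condition (ii) holds for that interval shifted by a mode of the shock density. The population distribution of $\theta$ may have unbounded support.
\end{example}

\begin{example}[Exponential Families]
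\label{ex:nef}
Let $f(x\mid\theta)\propto f_0(x)e^{\theta x}$ for a positive function $f_0$, with $\theta$ in the interior of the natural parameter space. Suppose the means $E[X_t\mid\theta,U]$ that the unit considers possible lie in an interval of length $w$. Since $\partial_\theta\log f(x\mid\theta)=x-E[X_t\mid\theta,U]$, that interval is a neutral band. The posterior depends on the history through its sum and increases with it in the likelihood ratio order. By the proof of Proposition~\ref{p:general}, the unit follows a sum rule.
\end{example}

\subsection{Normal Learning and Time-Varying Costs}

The model used most often in applications, following \citet{jovanovic} and \citet{miller}, has a normal prior and normal shocks. Condition (ii) above fails there, because the prior has unbounded support. A neutral band exists nonetheless, and it survives bounded changes in costs.

\begin{proposition}
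\label{p:normal}
Suppose a unit satisfies (DUM) with a normal prior of variance $v>0$, outcomes $X_t\mid\theta\sim\mathcal N(\theta,\sigma^2)$, and $u_t(\theta)=\theta-c_t$. Let $\bar\phi=\sigma/\sqrt{2\log(1/\beta)}$. In each of the following cases it follows a sum rule that satisfies Assumption~\ref{a:news}.
\begin{enumerate}
\item[a.] The horizon is infinite and $c_t=c$. The band can be taken to have length
\[
w=\frac{v\bar\phi}{2\sigma^2}.
\]
\item[b.] The horizon is at least $T$, and $|c_t-c|\le\kappa$ for all $t$. The cost $c_t$ is revealed by date $t$, and the cost process is independent of $(\theta,X_0,X_1,\dots)$ given initial information. With the cost path included in $U$, the band can be taken to have length
\[
w=4\kappa(\sigma^2/v+T)+2\bar\phi.
\]
\end{enumerate}
\end{proposition}

Assumption~\ref{a:news} then holds in any population in which these lengths are bounded. Prior means and cost levels are unrestricted. In part~a the band arises only from the decline in the option value of waiting, and it can be narrow: $\beta=0.9$ and $v=\sigma^2/4$ give $w\approx0.27\sigma$.

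\subsection{Discussion: Beliefs, Cost Shocks, and Persistence}

Assumption~\ref{a:news} concerns the rule and not the accuracy of the beliefs behind it. It holds for an agent who uses the normal model when shocks are not normal, or whose prior is biased. A population may mix all the kinds of agents described above. If adoption is instead prompted by high outcomes, the results apply to $-Y_t$. The direction must be the same for all units that respond to outcomes.

Two exclusions matter in practice. First, Assumption~\ref{a:news} rules out transitory cost shocks or new private signals that can overturn any outcome, such as logit errors. Section~\ref{sec:stayers} accommodates shocks that force adoption outright, but not general shocks of this kind. Second, Assumption~\ref{a:outcomes} rules out serial dependence beyond that due to $(\theta,U)$, as well as advance knowledge of transitory shocks.

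\section{Identification without Parallel Trends}
\label{sec:id}

\subsection{Later Adopters}

To learn about $\tau_t$, we use the cohort that adopts at $t+2$. For $1\le t\le T-2$ define
\begin{equation}
\label{eq:H}
H_t(p,q)=P\big(G=t+2,\ \ Y_{t+1}-Y_{t-1}>p,\ \ Y_{t+1}-Y_t>q\big).
\end{equation}
This function is observable and involves only untreated outcomes. Call a function $H$ \emph{degenerate} if, for some $e\ne0$,
\[
H(p+e,q)=H(p,q+e)\quad\text{for all sufficiently large }p\text{ and }q.
\]
This happens if $H$ eventually vanishes, as it does with bounded outcomes. It also happens if $H$ eventually depends on $p+q$ alone, as it can with exactly exponential tails. Degeneracy is a property of the distribution of the data, so ruling it out is akin to a rank condition.

\begin{theorem}
\label{t:main}
Let Assumptions~\ref{a:outcomes} and~\ref{a:news} hold, and let $1\le t\le T-2$.
\begin{enumerate}
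\item[a.] For all $p,q\ge w+\tau_{t+1}$,
\begin{equation}
\label{eq:swap}
H_t(p+\tau_t,\,q)=H_t(q+\tau_t,\,p).
\end{equation}
\item[b.] If $H_t$ is not degenerate, then $\tau_t$ is point identified. It is the only number $b$ such that $H_t(p+b,q)=H_t(q+b,p)$ for all sufficiently large $p$ and $q$.
\item[c.] If $1\le g\le t$ and none of $H_g,\dots,H_t$ is degenerate, then the distribution of $Y_t(0)$ given $G=g$ and the effect $\ATT(g,t)$ are point identified by \eqref{eq:dist} and \eqref{eq:att}.
\end{enumerate}
\end{theorem}

The theorem covers both values of $t_0$, so it includes the first cohort after a pre-treatment period. Although the trend is learned from a selected group, part~c concerns entire cohorts. Equation \eqref{eq:swap} imposes a continuum of restrictions on one number, so the model is also overidentified.

Nondegeneracy can be derived from primitives.

\begin{assumption}[Shape]
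\label{a:shape}
Every unit follows a sum rule. Given $(\theta,U)$, the variable $X_t$ has a positive and strictly log-concave density on $\mathbb R$.
\end{assumption}

The density is unknown and may be asymmetric and specific to the unit.

\begin{proposition}
\label{p:rank}
Under Assumptions~\ref{a:outcomes}--\ref{a:shape}, $H_t$ is not degenerate if it is positive everywhere. For $t\ge2$, it is positive everywhere whenever $P(G=t+2)>0$.
\end{proposition}

\subsection{Units That Keep Waiting}
\label{sec:stayers}

Under a sum rule, units that do not adopt provide two more comparisons. A unit that waits after a sharp fall in its outcome must have been comfortably willing to wait just before the fall. Similarly, a unit that was already willing to wait and then receives an unusually high outcome is temporarily far from its threshold. Let $\bar Y_t=(Y_{t-1}+Y_t+Y_{t+1})/3$ and define
\begin{align*}
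H_t^{+}(p,q)&=P\big(G>t+2,\ Y_t-\bar Y_t>p,\ Y_{t-1}-\bar Y_t>q\big),&& t_0+1\le t\le T-2,\\
H_t^{-}(p,q)&=P\big(G>t+1,\ \bar Y_{t-1}-Y_{t-1}>p,\ \bar Y_{t-1}-Y_t>q\big),&& t_0+2\le t\le T-1.
\end{align*}

\begin{proposition}
\label{p:stayers}
Let Assumptions~\ref{a:outcomes} and~\ref{a:news} hold, and let every unit follow a sum rule. Then $H_t^+$ and $H_t^-$ satisfy \eqref{eq:swap} for all sufficiently large $p$ and $q$. If Assumption~\ref{a:shape} holds and $P(G>T)>0$, neither is degenerate, and each identifies $\tau_t$.
\end{proposition}

These comparisons tolerate forced adoption. Suppose the observed date is the minimum of \eqref{eq:G} and an arbitrary function $G'(U)$, such as the date of a mandate. The econometrician need not know which adoptions were forced. The proofs of Proposition~\ref{p:stayers} and Observation~\ref{o:account} go through, because each group indicator is only multiplied by a function of $U$.

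\subsection{Estimation}

Each of $H_t$, $H_t^+$ and $H_t^-$ has the form
\begin{equation}
\label{eq:generic}
H(p,q)=E[I\cdot\one\{A>p,\ B>q\}],
\end{equation}
where $I$ is a group indicator and $A,B$ are observed contrasts with $A-B=Y_t-Y_{t-1}$. One estimator serves for all three. Let $\Lambda$ be the distribution function of the sum of three independent standard exponential variables, and put
\[
m_{i,b}(p,q)=I_i\big[\Lambda(A_i-b-p)\Lambda(B_i-q)-\Lambda(A_i-b-q)\Lambda(B_i-p)\big].
\]
Let $\hat m_b$ be its sample mean and $m_b$ its expectation. The smoothing is fixed and causes no bias. For a cutoff $k$, let $\|\cdot\|_k$ and $\langle\cdot,\cdot\rangle_k$ be the $L^2$ norm and inner product on $(k,\infty)^2$ with weight $e^{2k-p-q}$. Given a compact interval $\mathcal B$, define
\[
\hat k=\min\Big\{k\in\{0,1,2,\dots\}:\ \min_{b\in\mathcal B}\|\hat m_b\|_k^2\le\frac{\log N}{N}\Big\},
\qquad
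\hat\tau_t\in\arg\min_{b\in\mathcal B}\|\hat m_b\|_{\hat k}.
\]
The choice of cutoff is a moment selection step in the spirit of \citet{andrews}. It removes the need to know $w$.

\begin{theorem}
\label{t:est}
Suppose a function $H$ of the form \eqref{eq:generic} is not degenerate and satisfies \eqref{eq:swap} for all sufficiently large $p$ and $q$. Suppose $\tau_t$ is interior to $\mathcal B$. Then there is a fixed $k^*$ with $P(\hat k=k^*)\to1$, and
\[
\sqrt N(\hat\tau_t-\tau_t)=-\frac1{\sqrt N}\sum_{i=1}^N\frac{\langle m_{i,\tau_t},\dot m\rangle_{k^*}}{\|\dot m\|_{k^*}^2}+o_p(1),
\]
where $\dot m$ is the derivative of $m_b$ in $b$ at $\tau_t$ and $\|\dot m\|_{k^*}>0$. The summands are bounded and have mean zero.

If $\tau_g,\dots,\tau_t$ are all estimated in this way and outcomes have finite variance, the sample analog of \eqref{eq:att} is $\sqrt N$-consistent and asymptotically normal.
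\end{theorem}

The cutoff does not drift to infinity, so the estimator uses a nonvanishing share of the sample. That share may be small when the neutral band is wide. The limit theory is pointwise, and we do not claim uniformity over $w$.

For the leading learning models, the pieces combine into a statement with no high-level conditions.

\begin{corollary}
\label{c:leading}
Let Assumption~\ref{a:outcomes} hold with $t_0=0$, $T\ge3$ and $P(G>0)>0$. Suppose each unit is either a normal learner as in Proposition~\ref{p:normal}, or a learner as in Proposition~\ref{p:general} and Example~\ref{ex:nef} with $f_0$ strictly log-concave. Suppose the lengths of the neutral bands are bounded across units and outcomes have finite variance. Then every $\ATT(g,t)$ with $1\le g\le t\le T-1$ is point identified and can be estimated at rate $\sqrt N$.
\end{corollary}

\subsection{Unrestricted Costs}

Optimization alone does not deliver these results. Some limit on how incentives change over time is needed, even when the distributions of the fixed effect and the shocks are known.

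\begin{proposition}
\label{p:impossible}
Let $t_0=1$ and $T\ge3$. There is a distribution of observables in which $G$ is independent of $Y_0$ and no $H_t$ is degenerate, with the following property. For every $e\in[0,\tfrac12\log2]$, it is generated by a model that satisfies Assumption~\ref{a:outcomes} and (DUM), has $X_t=\theta+\varepsilon_t$ with $\theta$ and $\varepsilon_t$ independent and standard logistic, and has
\[
\tau_1=e,\qquad \ATT(1,1)=-2e.
\]
In each model, initial information locates $\theta$ in an interval of length one. For $e=0$, adoption dates are randomly assigned.
\end{proposition}

These agents have the information structure of Example~\ref{ex:additive}. What they lack is stationary payoffs.

\section{Conclusion}
\label{sec:conclusion}

Learning about untreated outcomes biases DiD because each decision to wait selects on past shocks. Under optimal stopping, however, successive decisions are linked, and on certain outcome paths one of them is implied by the others. Those paths identify the common trend, and the trend identifies treatment effects for whole cohorts.

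Three questions remain open. We do not know whether exact equalities exist with unbounded transitory cost shocks, or with persistent outcome shocks. Nor have we determined how to combine the three comparisons efficiently.

\newpage
\appendix
\section{Proofs}
\label{apx:proofs}

\begin{proof}[Proof of Observation~\ref{o:fail}]
The event $\{G>0\}$ is determined by $U$. Given $(\theta,U)$, the variable $X_1$ is independent of $X_0$ and has the same mean. Hence
\[
E[(X_1-X_0)\one\{G>1\}]=-E\big[\one\{G>0\}\operatorname{Cov}(X_0,C_1(X_0)\mid\theta,U)\big].
\]
The covariance of a variable with a nondecreasing indicator function of itself is nonnegative. It is positive when the indicator is nondegenerate.
\end{proof}

\begin{proof}[Proof of Observation~\ref{o:account}]
Let $\varphi(X_0)$ be integrable and put $\bar\varphi=E[\varphi(X_0)\mid\theta,U]$. If an event $F$ is determined by $(U,X_0,\dots,X_{s-1})$, then $E[\varphi(X_s)\one_F]=E[\bar\varphi\one_F]$. Apply this to $\{G=g\}$ with $s=t$, to $\{G\ge g\}$ with $s=g-1$, and to $\{G>g\}$ with $s=g$. We obtain
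\[
E[\varphi(X_t)\one\{G=g\}]=E[\varphi(X_{g-1})\one\{G\ge g\}]-E[\varphi(X_g)\one\{G>g\}].
\]
Both terms on the right involve only dates before adoption. Taking $\varphi(x)=\one\{x+\delta_t\le y\}$ gives \eqref{eq:dist}. Taking $\varphi(x)=x$ gives
\[
E[(X_t-X_{g-1})\one\{G=g\}]=-E[(X_g-X_{g-1})\one\{G>g\}],
\]
which rearranges to \eqref{eq:att}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:general}]
For a belief $\pi$, let $\pi_x(d\theta)\propto f(x\mid\theta)\pi(d\theta)$ be its update. The value of waiting is the unique bounded solution of
\begin{equation}
\label{eq:bellman}
V(\pi)=\int\Big[u(\theta)+\beta\int\max\{V(\pi_x),0\}f(x\mid\theta)\,dx\Big]\pi(d\theta).
\end{equation}
At any date $t\ge t_0$, the unit waits if and only if $V$ is positive at its posterior. The posterior is symmetric in past outcomes, which gives Assumption~\ref{a:news}a.

Write $\pi'\succeq\pi$ if $\pi'$ has a positive nondecreasing density with respect to $\pi$. We show that $V$ is monotone in this order, by a standard argument \citep{albright,lovejoy}. The right side of \eqref{eq:bellman} defines a contraction, so it suffices to show that it preserves monotonicity.

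Suppose $V$ is monotone and $\pi'\succeq\pi$. Then $\pi'_x\succeq\pi_x$ for every $x$, so replacing $\pi_x$ by $\pi'_x$ weakly raises the bracket. Next, (i) implies that $\pi_x$ increases in $x$, so $\max\{V(\pi_x),0\}$ is nondecreasing in $x$. Condition (i) also implies that $f(\cdot\mid\theta)$ is stochastically increasing in $\theta$. The bracket formed with $\pi_x$ is therefore nondecreasing in $\theta$, and its integral under $\pi'$ is at least its integral under $\pi$. Together these two comparisons prove the claim.

By (ii), $\pi_x\succeq\pi$ if $x>\ell+w$, and $\pi\succeq\pi_x$ if $x<\ell$. Parts b and c of Assumption~\ref{a:news} follow.
\end{proof}

For Proposition~\ref{p:normal} we need some properties of the normal stopping boundary. Monotonicity results of this kind are familiar from the theory of Gittins indices \citep{gw,yao}. We include a proof.

\begin{lemma}
\label{l:boundary}
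In the setting of Proposition~\ref{p:normal}a, a unit with posterior $\mathcal N(M,\sigma^2/n)$ waits if and only if $n(M-c)>-\phi(n)$, where
\[
0\le\phi(n)\le\bar\phi,\qquad 0\le\phi(n+1)-\phi(n)\le\frac{\bar\phi}{2n}.
\]
\end{lemma}

\begin{proof}
Count time from the current date. Let $M_s$ be the posterior mean after $s$ further outcomes, and put $Z_s=n(M_s-c)$. This is an $L^2$-bounded martingale with independent normal increments, whose variances are
\begin{equation}
\label{eq:var}
\frac{\sigma^2n^2}{(n+s)(n+s+1)}\le\sigma^2,\qquad s=0,1,\dots
\end{equation}
Up to the factor $n$, the value of waiting is $\sup_{S\ge1}E\sum_{s<S}\beta^sZ_s$, the supremum being over stopping times. It is continuous and strictly increasing in $Z_0$, with slope at least one, and it is at least $Z_0$. It thus has a unique zero, $-\phi(n)\le0$.

\emph{Upper bound.} Let $Z_0=-z$ with $z\ge\bar\phi$. By \eqref{eq:var}, $\beta^se^{-Z_s/z}$ is a nonnegative supermartingale. The inequality $y\le ze^{y/z-1}$ and optional stopping give $E[-\beta^SZ_S]\le z$, where the term is zero on $\{S=\infty\}$. Hence
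\begin{equation}
\label{eq:upper}
(1-\beta)\,E\sum_{s<S}\beta^sZ_s=Z_0-E[\beta^SZ_S]\le0,
\end{equation}
and $\phi(n)\le\bar\phi$.

\emph{The function $\phi$ is nondecreasing.} The variances in \eqref{eq:var} increase in $n$. For $n'>n$, the process started from the same value can therefore be written as $Z'=Z+\xi$, where $\xi$ is independent of $Z$, starts at zero and has independent mean-zero normal increments. A stopping time for $Z$ earns the same expected payoff against $Z'$. Future increments of $Z'$ are independent of the joint past of $(Z,\xi)$, so observing the two components separately does not raise the value of stopping $Z'$. The value at $n'$ is thus at least the value at $n$, and $\phi(n')\ge\phi(n)$.

\emph{The function $\phi(n)/\sqrt n$ is nonincreasing.} Put $\Theta=\sqrt n(\theta-c)/\sigma$. The belief about $\Theta$ is $\mathcal N(\zeta,1)$ with $\zeta=Z_0/(\sigma\sqrt n)$. Payoffs are proportional to $\Theta$, and each outcome is equivalent to observing $\Theta$ with normal noise of variance $n$. An agent with smaller $n$ can add noise and imitate one with larger $n$. So, at fixed $\zeta$, if waiting has positive value for the larger $n$, it does for the smaller. The threshold $-\phi(n)/(\sigma\sqrt n)$ is therefore nondecreasing.

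It follows that $0\le\phi(n+1)-\phi(n)\le\phi(n)(\sqrt{1+1/n}-1)\le\bar\phi/(2n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:normal}]
At date $t$ the posterior is $\mathcal N(M_t,\sigma^2/n_t)$ with $n_t=\sigma^2/v+t$. The statistic $R_t=n_t(M_t-c)$ satisfies
\[
R_{t+1}=R_t+X_t-c.
\]
Raising $M_t$ raises every future expected payoff and leaves the law of future belief revisions unchanged. The optimal rule is therefore a sum rule, and Assumption~\ref{a:news}a holds.

(a) The unit waits if and only if $R_t+\phi(n_t)>0$. By Lemma~\ref{l:boundary}, the change in this quantity between $t$ and $t+1$ lies between $X_t-c$ and $X_t-c+\bar\phi/(2n_0)$. Hence $[c-\bar\phi/(2n_0),\,c]$ is a neutral band, and it has the stated length.

(b) Let $t\le T$. If $R_t>\kappa n_T$, then $M_t>c_t$. Waiting for one period has positive value, so the unit waits.

If $R_t\le-\kappa n_T-\bar\phi$, then $n_t(M_t-c+\kappa)\le-\bar\phi$. Any plan pays no more than it would at the constant cost $c-\kappa$. That payoff is nonpositive by \eqref{eq:upper}, which also applies to stopping times that use the independent cost process. So the unit adopts.

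Let $J=2\kappa n_T+\bar\phi$ and $t<T$. If the unit would wait at $t$ and $X_t>c+J$, then $R_t>-\kappa n_T-\bar\phi$. Thus $R_{t+1}>\kappa n_T$, and it would wait at $t+1$. If it would adopt at $t$ and $X_t<c-J$, then $R_t\le\kappa n_T$. Thus $R_{t+1}<-\kappa n_T-\bar\phi$, and it would adopt at $t+1$. Hence $[c-J,c+J]$ is a neutral band.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Write $h=(X_0,\dots,X_{t-2})$ and $(x,x',z)=(X_{t-1},X_t,X_{t+1})$. Then $\one\{G=t+2\}=C_t(h,x)\,W$, where
\[
W=\one\{G>t-1\}\;C_{t+1}(h,x,x')\;\big[1-C_{t+2}(h,x,x',z)\big].
\]
The first factor depends only on $(U,h)$. By Assumption~\ref{a:news}a, $W$ is symmetric in $(x,x')$.

Suppose $W=1$ and $z-x'>w$. Because $z$ turns a decision to wait into a decision to adopt, Assumption~\ref{a:news}b gives $z\le\ell+w$. Hence $x'<\ell$. Assumption~\ref{a:news}c then gives
\[
C_t(h,x)\ge C_{t+1}(h,x,x')=1.
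\]
So $\one\{G=t+2\}=W$ on the event $\{z-x'>w\}$.

On $\{G=t+2\}$ we have $Y_{t+1}-Y_{t-1}=z-x+\tau_t+\tau_{t+1}$ and $Y_{t+1}-Y_t=z-x'+\tau_{t+1}$. For $p,q\ge w+\tau_{t+1}$ it follows that
\[
H_t(p+\tau_t,q)=E\big[W\,\one\{z-x>p-\tau_{t+1},\ z-x'>q-\tau_{t+1}\}\big].
\]
By Assumption~\ref{a:outcomes}, exchanging $x$ and $x'$ preserves the joint law of $(U,h,x,x',z)$. It also leaves $W$ unchanged. The right side is therefore symmetric in $(p,q)$.

(b) Suppose the identity holds for all large $p,q$ both at $b=\tau_t$ and at $b=\tau_t+e$. Applying the second identity and then the first,
\[
H_t(p+\tau_t+e,\,q)=H_t(q+e+\tau_t,\,p)=H_t(p+\tau_t,\,q+e)
\]
for all large $p,q$. Since $H_t$ is not degenerate, $e=0$. Two models that satisfy the assumptions and generate the same data have the same $H_t$. They therefore have the same trend, even if their values of $w$ differ.

(c) Formulas \eqref{eq:dist} and \eqref{eq:att} involve only observables and $\tau_g,\dots,\tau_t$.
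\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rank}]
We use the notation \eqref{eq:generic}, computing $A$ and $B$ from untreated potential outcomes. Put $a=X_t-X_{t-1}$ and $r=(A+B-\tau_t)/2$, so that $A-\tau_t=r+a/2$ and $B=r-a/2$. By the preceding proof, for all large $p,q$,
\begin{equation}
\label{eq:interval}
H(p+\tau_t,q)=E\big[W\,\one\{2(p-r)<a<2(r-q)\}\big].
\end{equation}
The interval has center $p-q$, and its length depends on $(p,q)$ only through $p+q$.

Condition on $(\theta,U)$, on $s=X_{t-1}+X_t$, and on all other $X$'s. This fixes $r$, and under a sum rule it fixes $W$. If $f$ is the density of $X_t$ given $(\theta,U)$, the conditional density of $a$ is proportional to
\[
f\Big(\frac{s-a}2\Big)f\Big(\frac{s+a}2\Big).
\]
This function is even and strictly log-concave, hence strictly decreasing in $|a|$. An interval of given positive length thus has strictly greater probability when centered at zero than when centered elsewhere.

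Fix $e\neq0$, take $q$ large, and let $p=q+e$. The intervals for $H(p+\tau_t,q+e)$ and $H(p+e+\tau_t,q)$ have the same length, and their centers are $0$ and $2e$. Since the first of these two quantities is positive,
\[
H(p+\tau_t+e,\,q)<H(p+\tau_t,\,q+e).
\]
As $q$ can be arbitrarily large, $H$ is not degenerate.

Now let $t\ge2$ and $P(G=t+2)>0$. For some $L$, the event $\{G=t+2,\ A>-L,\ B>-L\}$ has positive probability. For $\rho>0$, add $2\rho$ to $X_0$ and subtract $\rho$ from each of $X_{t-1}$ and $X_t$. The sums governing decisions through date $t$ weakly increase. Those governing dates $t+1$ and $t+2$ are unchanged. So $G$ remains $t+2$, while $A$ and $B$ each rise by $\rho$. Given $(\theta,U)$, the outcome path has a positive Lebesgue density, so the translated event also has positive probability. Since $\rho$ is arbitrary, $H_t>0$ everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stayers}]
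Under a sum rule, two consecutive outcomes can be replaced by their average without changing any decision made after both. Applying Assumption~\ref{a:news} twice, parts b and c therefore extend to a pair of outcomes whose average is above $\ell+w$ or below $\ell$. Write $h=(X_0,\dots,X_{t-2})$ and $(x,x')=(X_{t-1},X_t)$ as before.

For $H_t^+$, put $z=X_{t+1}$. The group indicator is $C_t(h,x)W$, with
\[
W=\one\{G>t-1\}\,C_{t+1}(h,x,x')\,C_{t+2}(h,x,x',z).
\]
Here $3B$ equals $2x-x'-z$ plus a constant. Suppose $W=1$ and $2x-x'-z>2w$. If $x>\ell+w$, then $C_t(h,x)\ge C_{t-1}(h)=1$, since $t-1\ge t_0$. Otherwise $(x'+z)/2<x-w\le\ell$, and $C_t(h,x)\ge C_{t+2}(h,x,x',z)=1$.

For $H_t^-$, put $z=X_{t-2}$ and write $h=(h',z)$. The group indicator is $C_t(h,x)W$, with
\[
W=\one\{G>t-1\}\,C_{t+1}(h,x,x').
\]
Here $3B$ equals $z+x-2x'$ plus a constant. Suppose $W=1$ and $z+x-2x'>2w$. If $x'<\ell$, then $C_t(h,x)\ge C_{t+1}(h,x,x')=1$. Otherwise $(z+x)/2>x'+w\ge\ell+w$, and $C_t(h',z,x)\ge C_{t-2}(h')=1$, since $t-2\ge t_0$.

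In both cases the group indicator equals $W$ once $B$ exceeds a fixed constant. Moreover $A-B=\tau_t+x'-x$, while $W$ and $A+B$ depend on $(x,x')$ only through $x+x'$. So \eqref{eq:interval} holds. Exchanging $x$ and $x'$ changes the sign of $a$ and preserves $(W,r)$, which gives \eqref{eq:swap}.

Under Assumption~\ref{a:shape}, the proof of Proposition~\ref{p:rank} gives nondegeneracy once the function is positive everywhere. Start from the event $\{G>T\}$, which has positive probability. Raising outcomes preserves this event. For $H_t^+$, raise $X_{t-1}$ and $X_t$ by $\rho$. For $H_t^-$, raise $X_{t-2}$ by $\rho$. In each case $A$ and $B$ rise by $\rho/3$, and positivity follows by the same translation argument. Uniqueness of $\tau_t$ follows as in Theorem~\ref{t:main}b.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:est}]
Write $\tau=\tau_t$.

\emph{Step 1: Smoothing loses no information.} Let $\Gamma_1,\Gamma_2$ be independent with distribution function $\Lambda$, and put
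\[
\tilde H(p,q)=E[I\,\Lambda(A-p)\Lambda(B-q)]=E[H(p+\Gamma_1,q+\Gamma_2)].
\]
Then $m_b(p,q)=\tilde H(p+b,q)-\tilde H(q+b,p)$. Averaging \eqref{eq:swap} over the positive, exchangeable pair $(\Gamma_1,\Gamma_2)$ shows that $m_\tau=0$ for all large $p,q$.

Conversely, $1-\partial_p$ inverts the map $F\mapsto\int_0^\infty F(p+s)e^{-s}ds$ on bounded functions. Hence
\[
H=(1-\partial_p)^3(1-\partial_q)^3\tilde H
\]
in the sense of distributions. This operator commutes with translations and with the exchange of $p$ and $q$. If $\tilde H$ satisfies either the symmetry identity or the degeneracy identity on an open quadrant, then $H$ satisfies it almost everywhere on that quadrant. By right continuity, it does so everywhere on the quadrant.

Let $k^*$ be the smallest nonnegative integer $k$ such that $\|m_b\|_k=0$ for some $b\in\mathcal B$. It is finite. By the above and the argument for Theorem~\ref{t:main}b, $\|m_b\|_{k^*}=0$ if and only if $b=\tau$.

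\emph{Step 2: The derivative is nonzero.} The function $\Lambda$ has two bounded continuous derivatives, and so does $\tilde H$. Let subscripts denote partial derivatives. Differentiating $m_\tau=0$ in $q$ gives $\tilde H_2(p+\tau,q)=\tilde H_1(q+\tau,p)$ on $(k^*,\infty)^2$. On that set,
\[
\dot m(p,q)=\tilde H_1(p+\tau,q)-\tilde H_1(q+\tau,p)=(\tilde H_1-\tilde H_2)(p+\tau,q).
\]
If this vanished identically, we would have $\tilde H(p+1,q)=\tilde H(p,q+1)$ for all large $p,q$. By Step~1, $H$ would be degenerate. So $\|\dot m\|_{k^*}>0$.

\emph{Step 3: Consistency.} We have $|m_{i,b}|\le1$, and the weight integrates to one. Hence $E\|\hat m_b-m_b\|_k^2\le1/N$. The functions $m_{i,b}$ are uniformly Lipschitz in $b$, so $\sup_{b\in\mathcal B}\|\hat m_b-m_b\|_k\to0$ in probability for each $k$.

For each of the finitely many $k<k^*$, compactness gives $\min_b\|m_b\|_k>0$. That cutoff is therefore rejected with probability tending to one. At $k^*$, Markov's inequality gives
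\[
P\big(\|\hat m_\tau\|_{k^*}^2>(\log N)/N\big)\le1/\log N.
\]
Thus $P(\hat k=k^*)\to1$. Uniform convergence and uniqueness of the zero give $\hat\tau_t\to\tau$ in probability.

\emph{Step 4: Expansion.} With probability tending to one, $\hat\tau_t$ is interior, and $\hat m_{\hat\tau_t}$ is orthogonal to its derivative in $b$ under $\langle\cdot,\cdot\rangle_{k^*}$. The first two derivatives of $m_{i,b}$ are uniformly bounded. In norm, the derivative at $\hat\tau_t$ therefore equals $\dot m+o_p(1)$, and
\[
\hat m_{\hat\tau_t}=\hat m_\tau+(\hat\tau_t-\tau)(\dot m+o_p(1)).
\]
Since $\|\hat m_\tau\|_{k^*}=O_p(N^{-1/2})$, the first-order condition becomes
\[
(\hat\tau_t-\tau)\big(\|\dot m\|_{k^*}^2+o_p(1)\big)=-\langle\hat m_\tau,\dot m\rangle_{k^*}+o_p(N^{-1/2}).
\]
This is the stated expansion. Finally, \eqref{eq:att} is a smooth function of finitely many trends and population means. The central limit theorem and the delta method give the last claim.
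\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:leading}]
A neutral band remains one when it is lengthened, so a common $w$ exists. Assumptions~\ref{a:news} and~\ref{a:shape} then follow from Propositions~\ref{p:general} and~\ref{p:normal} and Example~\ref{ex:nef}. A unit that waits at date $0$ and receives only good news keeps waiting, so $P(G>T)>0$. By Proposition~\ref{p:stayers}, $H_t^+$ identifies $\tau_t$ for $1\le t\le T-2$, and $H_{T-1}^-$ identifies $\tau_{T-1}$. Apply Observation~\ref{o:account} and Theorem~\ref{t:est}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:impossible}]
Let $f$ be the standard logistic density. It satisfies $|(\log f)'|<1$ and $(\log f)''<0$. Fix $e\in[0,\frac12\log2]$. Let $\theta,\varepsilon_0,\varepsilon_1,\dots$ be independent with density $f$. Set $\delta_0=0$, $\delta_t=e$ for $t\ge1$, and $Y_t=0$ for $t\ge G$. Define
\[
s(\theta,x)=\frac{f(\theta+e)\,f(x-\theta-e)}{2f(\theta)\,f(x-\theta)}.
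\]
Then $0<s\le\frac12\exp(2e)\le1$. If $e=0$, then $s=\frac12$. If $e>0$, then $\partial_xs>0$.

Let $\eta$ be uniform on $(0,1)$ and $G'$ uniform on $\{2,\dots,T+1\}$, independent of each other and of everything else. Put $G=G'$ if $\eta<s(\theta,X_0)$, and $G=1$ otherwise.

\emph{Observables.} On $\{G>1\}$, the pair $(\theta+e,X_0)$ has sub-density $\frac12f(\theta')f(x-\theta')$ at $(\theta',x)$. Untreated outcomes at $t\ge1$ equal $(\theta+e)+\varepsilon_t$. So the distribution of the data on $\{G>1\}$ does not depend on $e$. The marginal distribution of $Y_0=X_0$ does not depend on $e$ either. By subtraction, neither does the distribution of the data on $\{G=1\}$.

At $e=0$, $G$ is independent of all untreated outcomes and every $H_t$ is positive. The first part of the proof of Proposition~\ref{p:rank}, with $W=\one\{G=t+2\}$, shows that no $H_t$ is degenerate.

\emph{The effect.} We have $P(G>1)=\frac12$, $E[\theta\mid G>1]=-e$ and $E[\theta]=0$. Hence $E[\theta\mid G=1]=e$ and $E[Y_1(0)\mid G=1]=2e$. So $\ATT(1,1)=-2e$.

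\emph{Optimality.} Let $b=\inf\{x:s(\theta,x)>\eta\}\in[-\infty,\infty]$, so that $G>1$ if and only if $X_0>b$. Give the unit the information $U=(b,\lfloor\theta\rfloor,G')$ and the correct conditional prior. The shocks are independent of $(\theta,U)$, so Assumption~\ref{a:outcomes} holds.

On the event that $b$ is finite, $(\theta,b)$ has the positive density $f(\theta)\partial_xs(\theta,b)$. The prior then has a positive density on its unit interval. Because $f$ is strictly log-concave, the posterior mean $M(x)=E[\theta\mid U,X_0=x]$ is strictly increasing. In this case set $c=M(b)$. Set $c=\lfloor\theta\rfloor-1$ if $b=-\infty$, and $c=\lfloor\theta\rfloor+1$ if $b=\infty$. In every case, $M(X_0)>c$ if and only if $X_0>b$.

For any $\beta\in(0,1)$, let $u_t=1$ for $2\le t<G'$, let $u_t=-1$ for $t\ge G'$, and let
\[
u_1(\theta)=\theta-c-\sum_{t=2}^{G'-1}\beta^{t-1}.
\]
A unit that waits at date $1$ optimally adopts at $G'$. The value of waiting at date $1$ is therefore $M(X_0)-c$, and the date $G$ constructed above solves (DUM).
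\end{proof}

\newpage
\end{document}
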